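\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\eps}{\varepsilon}

\title[A Criterion for Strong Convergence of Infinite Color Urns]
{A Necessary and Sufficient Condition for Strong Convergence of Infinite Color Balanced Urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study balanced P\'olya urns on a general color space, in which the $n$-th replacement makes up a prescribed fraction $\gamma_n$ of the urn. For every ergodic replacement kernel and every non-summable sequence $\gamma_n=o(1/(\log n\log\log n))$, we find a necessary and sufficient condition for almost sure convergence to the stationary distribution. It is a moment condition on the largest mixing time met during an excursion of the associated Markov chain. When $\gamma_n\asymp n^{-\alpha}$, the urn converges if and only if the return time has a finite moment of order $(1-\alpha)/\alpha$. Thus ergodicity alone suffices exactly when $\alpha\ge 1/2$. The case $\alpha=1$ contains a conjecture of Bandyopadhyay, Janson and Thacker. The proof combines a spine in the weighted recursive tree, a chaining inequality, and a coalescent estimate.
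\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Urns with infinitely many colors go back to Blackwell and MacQueen \cite{BM}. Their general theory was started by Bandyopadhyay and Thacker \cite{BT17,BT22} and by Mailler and Marckert \cite{MM}. It attaches a Markov chain to each balanced urn, and shows that the urn converges in probability whenever the chain is ergodic.

Almost sure convergence is more delicate. Bandyopadhyay, Janson and Thacker \cite{BJT} proved it for countably many colors under uniform ergodicity, and conjectured that ergodicity is enough. In this paper we determine how much ergodicity a strong law requires. We do so for urns whose replacements carry deterministic weights, or equivalently, for the underlying stochastic approximation with general step sizes. The answer is an exact balance between the step sizes and the mixing times of the chain.

\subsection{Model}\label{SubSec:Model}
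Let the set of colors $S$ be a measurable space with a countably generated $\sigma$-field, and let $R$ be a Markov kernel on $S$, the \emph{replacement kernel}. Fix positive weights $(w_n)_{n\ge0}$, put $W_n:=w_0+\dots+w_n$, and let $U_0$ be a measure on $S$ of mass $w_0$. At step $n\ge1$, we draw a color $Z_n$ whose conditional law given the past is $U_{n-1}/W_{n-1}$, and set
\[
U_n=U_{n-1}+w_nR(Z_n,\cdot).
\]
The urn of \cite{BJT} has $S$ countable and $w_n=1$ for $n\ge1$. We are interested in the normalized configuration and in the weighted frequencies of the draws,
\[
\mu_n:=\frac{U_n}{W_n},\qquad \nu_n:=\frac1{W_n}\sum_{k=1}^nw_k\delta_{Z_k}.
\]
In terms of the \emph{step sizes} $\gamma_n:=w_n/W_n$, we have
\[
\mu_n=(1-\gamma_n)\mu_{n-1}+\gamma_nR(Z_n,\cdot).
\]
Every sequence in $(0,1)$ arises in this way. Throughout the paper we assume
\begin{equation}\label{Eq:steps}
\gamma_n\to0,\qquad \sum_n\gamma_n=\infty.
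\end{equation}
The Markov chain $(X_r)_{r\ge0}$ with kernel $R$ is called the \emph{associated chain}.

\subsection{Main Results}\label{SubSec:Results}
We write $\|\cdot\|$ for the total variation distance, normalized to be at most $1$.

\begin{definition}
The kernel $R$ is \emph{ergodic} if it has an invariant probability measure $\pi$ such that $d_r(x):=\|R^r(x,\cdot)-\pi\|\to0$ for every $x\in S$. The \emph{mixing time} of the color $x$ is then
\[
T_\eps(x):=\min\{r\ge1: d_r(x)\le\eps\}.
\]
The urn \emph{converges strongly} if, for each bounded measurable $f$, both $\mu_n(f)$ and $\nu_n(f)$ tend to $\pi(f)$ a.s.
\end{definition}

Every irreducible, aperiodic, positive recurrent matrix on a countable set is ergodic. For countable $S$, strong convergence is the same as a.s.\ convergence in $\ell_1$.

Our criterion has two ingredients. The first depends only on $R$. Fix a set $A$ with $\pi(A)>0$ on which $d_r\to0$ uniformly. Such a set exists by Egorov's theorem, and for countable $S$ one may take a single color. Let $\bP_A$ be the law of the chain started from $\pi(\,\cdot\mid A)$, and put
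\[
\tau:=\min\{r\ge1:X_r\in A\},\qquad H_\eps:=\max_{1\le r\le\tau}T_\eps(X_r).
\]
By Kac's formula, $\bE_A\tau=1/\pi(A)$.

The second ingredient depends only on the step sizes. Let
\[
t_n:=\sum_{k=1}^n\gamma_k,\qquad v_n:=\sum_{k=1}^n\gamma_k^2,
\]
and let $v$ be the piecewise linear function on $[0,\infty)$ with $v(t_n)=v_n$. Define
\[
V(t,r):=v(t+r)-v(t),\qquad F_\eps(r):=\int_0^\infty e^{-\eps/V(t,r)}\,dt.
\]
Both $H_\eps$ and $F_\eps$ increase as $\eps$ decreases, and $F_\eps(r)$ increases with $r$.

\begin{theorem}\label{Thm:main}
Let $R$ be ergodic, and consider the condition
\begin{equation}\label{Eq:test}
\bE_A F_\eps(H_\eps)<\infty\quad\text{for every }\eps>0.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{Eq:test} holds, then the urn converges strongly, for every $U_0$.
\item[(ii)] If \eqref{Eq:test} fails and
\begin{equation}\label{Eq:loglog}
\gamma_n\log n\,\log\log n\to0,
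\end{equation}
then there is a measurable $f:S\to[0,1]$ such that, for every $U_0$, almost surely
\[
\limsup_{n\to\infty}\mu_n(f)>\pi(f)\quad\text{and}\quad\limsup_{n\to\infty}\nu_n(f)>\pi(f).
\]
\end{enumerate}
\end{theorem}

No monotonicity or regularity of the step sizes is required. For polynomial step sizes, the criterion can be read off from the return time.

\begin{theorem}\label{Thm:power}
Let $R$ be ergodic and $\gamma_n\asymp n^{-\alpha}$, where $0<\alpha\le1$. Then the urn converges strongly if and only if
\[
\bE_A\,\tau^{(1-\alpha)/\alpha}<\infty.
\]
In particular, it always does so when $\alpha\ge1/2$.
\end{theorem}

We also obtain the admissible step sizes for the usual classes of chains.

\begin{cor}\label{Cor:classes}
Let $R$ be ergodic. The urn converges strongly in each of the following cases:
\begin{enumerate}
\item[(a)] $\sum_n\gamma_n^2<\infty$, or $\gamma_n=O(n^{-1/2})$;
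\item[(b)] $\bE_A\tau^p<\infty$ and $\gamma_n=O(n^{-1/(p+1)})$, where $p\ge1$;
\item[(c)] $\tau$ has an exponential moment under $\bP_A$ and $\gamma_n=o(1/\log^2n)$;
\item[(d)] $\sup_xd_r(x)\to0$ and $\gamma_n=o(1/\log n)$.
\end{enumerate}
Conversely, let $(\gamma_n)$ be non-increasing and satisfy \eqref{Eq:loglog}. If it violates the bound in {\rm(b)} or {\rm(c)}, then strong convergence fails for some irreducible ergodic matrix on a countable set that satisfies the corresponding moment condition.
\end{cor}

Taking $w_n=1$ in (a) gives Conjecture 1.3 of \cite{BJT}.

\subsection{Background and Motivation}\label{SubSec:Back}
For equal weights, strong laws have been proved under uniform ergodicity \cite{BJT}, under Foster--Lyapunov conditions by Mailler and Villemonais \cite{MV}, and under quasi-compactness by Janson, Mailler and Villemonais \cite{JMV}. The results of \cite{MV} also cover unbalanced urns, which we do not treat. There is a parallel theory for branching processes with infinitely many types. Andr\'e and Duchamps \cite{AD} prove almost sure convergence of the type distribution under a second moment or an entropy condition, and Bansaye, Berah and Cloez \cite{BBC} prove strong laws on general type spaces.

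Equal weights give $\sum\gamma_n^2<\infty$, so that the total noise is finite. This is the easy case of Theorem \ref{Thm:main}. Most of our work concerns $\sum\gamma_n^2=\infty$, where the urn is taken over again and again by the descendants of a single draw.

Urns with time-dependent weights were studied by Pemantle \cite{Pe}. With infinitely many colors, they appear in the work of Mailler and Uribe Bravo \cite{MU} on random walks with preferential relocations, where occupation measures are shown to converge in probability. General step sizes are also standard in the approximation of quasi-stationary distributions. Bena\"im, Cloez and Panloup \cite{BCP} obtain almost sure convergence on compact spaces when $\gamma_n=o(1/\log n)$; see also \cite{BBG}. We know of no earlier necessary and sufficient condition for an ergodic urn with infinitely many colors and general step sizes.

In finite dimensions, stochastic approximation is governed by the Kushner--Clark condition \cite{KC,WCK,Be}: the noise accumulated over windows of \emph{fixed} length must vanish. The finiteness of $F_\eps(1)$ for all $\eps$ is a form of this condition. Theorem \ref{Thm:main} says that with infinitely many colors, the fixed length has to be replaced by the random length $H_\eps$. The result has the same shape as the theorem of Jamison, Orey and Pruitt \cite{JOP} on weighted averages of independent variables, where a function built from the weights is integrated against the law of the summands. Here the summands are bounded, and the heavy tail comes from their dependence.

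\subsection{Discussion on the assumptions}\label{SubSec:Discussion}
The following picture motivates \eqref{Eq:test}. A family founded at time $t$ occupies a fixed fraction of the urn by time $t+r$ with probability roughly $e^{-c/V(t,r)}$. Such an event changes the composition of the urn only if the color of the founder has not been forgotten, that is, if its mixing time is at least of order $r$. Condition \eqref{Eq:test} counts these events along one line of descent.

The condition does not depend on the choice of $A$. As noted after Lemma \ref{Lem:div}, it is equivalent to
\begin{equation}\label{Eq:pathwise}
F_\eps(T_\eps(X_r))=o(r)\quad\text{a.s., for every }\eps>0.
\end{equation}

Assumption \eqref{Eq:loglog} is used only for necessity. It is stronger by a factor $\log\log n$ than the customary hypothesis $\gamma_n=o(1/\log n)$. It ensures that a family can become large in fewer generations than the color of its founder needs to mix. We make no claim about necessity when \eqref{Eq:loglog} fails.

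\subsection{Outline}
Section \ref{Sec:Tree} represents the urn on a weighted recursive tree with a distinguished line of descent. The results above are proved in Section \ref{Sec:Proofs}. Section \ref{Sec:Appl} applies them to urns associated with reflected random walks.

\section{Branching Markov chains with a spine}\label{Sec:Tree}

The tree representation below comes from \cite{BT22,MM} and, with weights, from \cite{MU}. The spine is the size-biasing device of \cite{LPP}; for weighted recursive trees see also \cite{PS}. We include the short verifications.

\subsection{Weighted recursive tree}
Add to $S$ a color $\Delta$ with $R(\Delta,\cdot):=\mu_0$. The extended kernel is still ergodic. Put $Z_0:=\Delta$, and from now on include in $\nu_n$ the atom $(w_0/W_n)\delta_\Delta$, whose mass tends to $0$ by \eqref{Eq:steps}. Then
\[
\nu_n=(1-\gamma_n)\nu_{n-1}+\gamma_n\delta_{Z_n},\qquad \mu_n=\nu_nR.
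\]
Let $\omega_n$ be the probability measure on $\{0,\dots,n\}$ with $\omega_n(k)=w_k/W_n$. Give each vertex $n\ge1$ an independent parent of law $\omega_{n-1}$, and a color $Z_n$ drawn from $R(x,\cdot)$, where $x$ is the color of the parent. Let $\FF_n$ be generated by the colored tree on $\{0,\dots,n\}$. Given $\FF_{n-1}$, the law of $Z_n$ is $\nu_{n-1}R$, so this construction realizes the urn. With $P_n:=(1-\gamma_n)\mathrm{Id}+\gamma_nR$, we have
\begin{equation}\label{Eq:mean}
\bE[\nu_n(f)\mid\FF_{n-1}]=\nu_{n-1}(P_nf).
\end{equation}
If $0\le f\le1$, then given $\FF_{n-1}$, the variable $\nu_n(f)$ lies in an interval of length $\gamma_n$. We use this whenever we apply the Azuma--Hoeffding inequality.

\subsection{The spine}
We now grow the tree together with a marked vertex $s_n$, starting from $s_0=0$. Let $B_n$ be independent Bernoulli variables with means $\gamma_n$. If $B_n=1$, the parent of $n$ is $s_{n-1}$, and $s_n:=n$. If $B_n=0$, the parent is drawn from $\omega_{n-1}$, and $s_n:=s_{n-1}$. Colors are assigned as before.

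Suppose that $s_{n-1}$ has law $\omega_{n-1}$ given $\FF_{n-1}$. Then the conditional probability that $n$ has parent $u$ and that $s_n=u'$ equals $\omega_{n-1}(u)\omega_n(u')$. By induction, the colored tree has the same law as before, and $s_n$ has law $\omega_n$ given $\FF_n$.

Let $\tF_n$ be generated by $\FF_n$ and $s_n$; it also determines $s_0,\dots,s_{n-1}$. Put $Y_n:=Z_{s_n}$, $N_n:=B_1+\dots+B_n$ and $N_{m,n}:=N_n-N_m$. Then
\begin{equation}\label{Eq:spine}
\bP(Y_n\in\cdot\mid\FF_n)=\nu_n,\qquad Y_n=X_{N_n},
\end{equation}
where $X$ is the associated chain started at $\Delta$, independent of $(B_n)$. The variable $N_{m,n}$ has mean $t_n-t_m$ and variance at most $t_n-t_m$.

\subsection{Genealogy of a sample}\label{SubSec:sample}
Fix $k<m$, and take a sample consisting of $s_m$ and $p-1$ further independent vertices of law $\omega_m$. The \emph{$l$-ancestor} of a vertex is its most recent ancestor, possibly itself, with label at most $l$. At level $l$, put two members of the sample in the same \emph{group} if they have a common ancestor with label greater than $l$. A group is \emph{hit} at $l$ if its $l$-ancestor is $l$.

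Explore the levels $l=m,m-1,\dots,k+1$ in this order. Given the hits above $l$, the $l$-ancestors of the groups are independent with law $\omega_l$, and independent of $\FF_l$. This follows by downward induction, since $\omega_l=(1-\gamma_l)\omega_{l-1}+\gamma_l\delta_l$ and the parent of $l$ has law $\omega_{l-1}$. Hence the groups are hit at $l$ independently with probability $\gamma_l$, and those that are hit merge. Moreover, the whole pattern of hits above $k$ is independent of $\tF_k$.

\section{Proof of the Main Results}\label{Sec:Proofs}

Throughout, $R$ is ergodic, and $C$ denotes finite constants that may change from line to line. We use some standard consequences of ergodicity \cite{MT}. The function $d_r$ is non-increasing in $r$. The chain visits $A$ infinitely often. Every tail event of $X$ has probability $0$ or $1$, the same for all initial laws. An \emph{excursion} is a set of times $(r,r']$, where $r<r'$ are consecutive visits of $X$ to $A$. We put
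\[
\psi_r(x):=\bP_x(X_0,\dots,X_r\notin A).
\]
Then $\psi_r\downarrow0$ and $R\psi_r\ge\psi_{r+1}$.

We begin with four lemmas that do not involve the urn.

\begin{lem}\label{Lem:F}
For $c,h>0$ and an integer $K\ge1$,
\[
F_c(Kh)\le KF_{c/K}(h),\qquad \sum_{l\ge1}h\,e^{-c/V(lh,Kh)}\le(K+1)F_{c/(K+1)}(h).
\]
\end{lem}

\begin{proof}
The first bound follows from $V(t,Kh)\le K\max_{0\le i<K}V(t+ih,h)$. For $t\in[(l-1)h,lh]$ we have $V(lh,Kh)\le V(t,(K+1)h)$. So the sum is at most $F_c((K+1)h)$, and the first bound applies.
\end{proof}

\begin{lem}\label{Lem:H}
Fix $\eps>0$, and choose $L\ge1$ with $\sup_Ad_L\le\eps/2$.
\begin{enumerate}
\item[(a)] If $T_\eps(x)>r+L$, then $\psi_r(x)\ge\eps/2$.
\item[(b)] $\bP_A(H_\eps>r+L)\le(2/\eps)\bP_A(\tau>r)$. In particular, $\bE_AH_\eps<\infty$.
\item[(c)] If $\eps\le\pi(A)/2$, $p\ge1$ and $\bE_AH_\eps^p<\infty$, then $\bE_A\tau^p<\infty$.
\end{enumerate}
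\end{lem}

\begin{proof}
Stopping at the first visit to $A$ gives $d_{r+L}\le\psi_r+\eps/2$, which proves (a). For (b), stop at the first time in the excursion at which $T_\eps>r+L$, and use (a).

If $\eps\le\pi(A)/2$, then
\begin{equation}\label{Eq:return}
R^h(x,A)\ge\pi(A)/2\quad\text{whenever }T_\eps(x)\le h.
\end{equation}
Applying this at the times $kh,(k+1)h,\dots,(2k-1)h$, we get
\[
\bP_A(\tau>2kh)\le\bP_A(H_\eps>h)+(1-\pi(A)/2)^k\,\bP_A(\tau>kh).
\]
Choose $k$ with $2^p(1-\pi(A)/2)^k\le1/2$, and put $y_j:=2^{jp}\bP_A(\tau>k2^j)$. Then $y_{j+1}\le y_j/2+2^{(j+1)p}\bP_A(H_\eps>2^j)$. Hence $\sum y_j<\infty$, which proves (c).
\end{proof}

The next lemma is a variant of the Borel--Cantelli lemma for uniformly mixing sequences.

\begin{lem}\label{Lem:div}
Let $u_r:\mathbb N\to[0,1]$, $r\ge1$, satisfy $\sum_r\bE_Au_r(H_\eps)=\infty$. Then, for every initial law,
\[
\sum_{\text{\rm excursions }J}\ \max_{r\in J}u_r(T_\eps(X_r))=\infty\quad\text{a.s.}
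\]
\end{lem}

\begin{proof}
Let $\Sigma_n$ be the sum over the excursions $(r,r']$ with $r\ge n$. Convergence is a tail event, so if the claim fails, then $\Sigma_0<\infty$ a.s.\ under $\bP_\pi$. Choose $L$ with $\sup_Ad_L\le1/4$, and $n_0$ with $\bP_\pi(\Sigma_{n_0}>1)\le1/4$. Since $\Sigma_n\le L+\Sigma_{n+L}$,
\[
\bP(\Sigma_n>L+1\mid X_n=x)\le1/2\qquad(n\ge n_0,\ x\in A).
\]
Restart at the end of the excursion in which the partial sum first exceeds $L+1$. Iterating gives $\bP_\pi(\Sigma_{n_0}>j(L+2))\le2^{-j}$, so $\bE_\pi\Sigma_0<\infty$.

On the other hand, let $\sigma\le\tau$ be the first time at which the maximum defining $H_\eps$ is attained. Then
\[
\bE_\pi\Sigma_0\ge\pi(A)\,\bE_A\sum_{r\ge0}u_{r+\sigma}(H_\eps)
\ge\pi(A)\Bigl(\sum_{r\ge1}\bE_Au_r(H_\eps)-\bE_A\tau\Bigr)=\infty,
\]
a contradiction.
\end{proof}

Taking $u_r(h)=\bone\{F_\eps(h)>r\}$ shows that \eqref{Eq:pathwise} implies \eqref{Eq:test}. The converse follows from the first Borel--Cantelli lemma, because the excursions are identically distributed under $\bP_A$.

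We next construct functions $g_r$ that measure how far a color is from mixing, and that are monotone in $r$. If $A$ is a single color, $\psi_r$ has the required properties. In general we use the regeneration kernel of Nummelin \cite{Nu}.

\begin{lem}\label{Lem:g}
There are measurable functions $1\ge g_0\ge g_1\ge\cdots$ tending to $0$ pointwise, and numbers $\lambda_r\ge0$ with $\sum\lambda_r<\infty$, such that for every $r$,
\begin{gather}
g_{r+1}\le Rg_r\le g_{r+1}+\lambda_r,\label{Eq:g1}\\
\limsup_{n\to\infty}\ \sup_x\,\bigl(d_n(x)-g_r(x)\bigr)\le0.\label{Eq:g2}
\end{gather}
\end{lem}

\begin{proof}
By the existence of small sets \cite[Theorem 5.2.2]{MT}, there are $q\ge1$, a function $\chi\ge0$ with $\pi(\chi)>0$, and a probability measure $\varphi$, such that $Q:=R^q-\chi\otimes\varphi$ is a non-negative kernel. Expanding $(Q+\chi\otimes\varphi)^k$ in two ways gives
\begin{equation}\label{Eq:expand}
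R^{kq}-Q^k=\sum_{l<k}R^{(k-1-l)q}\chi\otimes\varphi Q^l=\sum_{l<k}Q^l\chi\otimes\varphi R^{(k-1-l)q}.
\end{equation}
Integrating the first identity against $\pi$ yields $\sum_l\varphi(Q^l1)\le1/\pi(\chi)$. The decreasing limit $h:=\lim Q^k1$ therefore satisfies $Qh=h$ and $\varphi(h)=0$, so $R^qh=h$. By ergodicity $h$ is constant, and thus $h=0$.

Put $\hat g_{kq+i}:=R^iQ^k1$ for $0\le i<q$. Then $\hat g_{r+q}\le\hat g_r$ and $\hat g_r\to0$. The difference $R\hat g_r-\hat g_{r+1}$ equals $\varphi(Q^k1)\chi$ if $r=kq+q-1$, and vanishes otherwise. The second identity in \eqref{Eq:expand} gives $d_n\le\hat g_r+\|\varphi R^{n-r}-\pi\|$ for $n\ge r$. Since $\chi\le1$, the averages $g_r:=q^{-1}(\hat g_r+\dots+\hat g_{r+q-1})$ have all the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}(i)}
For $m\le n$, define
\[
G_{m,n}(x):=\bE\,g_{N_{m,n}}(x),\qquad\Lambda_{m,n}:=\bE\sum_{r\ge N_{m,n}}\lambda_r.
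\]
Both are non-increasing in $n$. Conditioning on $B_m$ and using \eqref{Eq:g1}, we get
\[
G_{m-1,n}\le P_mG_{m,n}\le G_{m-1,n}+\Lambda_{m,n}-\Lambda_{m-1,n}.
\]
By \eqref{Eq:mean}, for fixed $n$ the process $\nu_m(G_{m,n})$, $m\le n$, is a submartingale, while $\nu_m(G_{m,n})-\Lambda_{m,n}$ is a supermartingale. The increment of $\nu_m(G_{m,n})$ at step $m$ is at most $2\gamma_m$. The main task is to control
\[
\Phi_m:=\sup_{n\ge m}\bigl(\nu_m(G_{m,n})-\Lambda_{m,n}\bigr).
\]
The constant in the next bound does not depend on the length of the window.

\begin{lem}\label{Lem:max}
For $0<\delta\le1$ there is $C_\delta<\infty$ such that, for all integers $k\le e$ and all $0<V\le4$,
\[
\bP\bigl(\exists\,m\ge e:\ v_m-v_k<V,\ \Phi_m>\nu_k(G_{k,e})+\delta\bigm|\FF_k\bigr)\le C_\delta\exp\Bigl(-\frac{\delta^2}{8V}\Bigr).
\]
\end{lem}

\begin{proof}
Define $\Phi'_m$ like $\Phi_m$, but with the supremum over $n\ge\max(m,e)$. Then $\Phi'_m=\Phi_m$ for $m\ge e$, and $\Phi'_k\le\nu_k(G_{k,e})$. Let $\Lambda:=\sum\lambda_r$. We claim that for $k\le l<m$ and $y>0$,
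\begin{equation}\label{Eq:onestep}
\bP(\Phi'_m>\Phi'_l+2y\mid\FF_k)\le(1+\Lambda/y)\exp\Bigl(-\frac{2y^2}{v_m-v_l}\Bigr).
\end{equation}
Indeed, divide the integers $n\ge\max(m,e)$ into at most $1+\Lambda/y$ classes, according to the value of $\lfloor\Lambda_{m,n}/y\rfloor$. As $G_{m,n}$ is non-increasing in $n$, restricting the supremum in $\Phi'_m$ to the least element of each class lowers it by at most $y$. Apply the Azuma--Hoeffding inequality, between times $l$ and $m$, to the supermartingale of each such element. This gives \eqref{Eq:onestep}.

Now let $m\ge k$ satisfy $v_m-v_k<V$. For $i\ge0$, let $m_i$ be the least $l\ge k$ with
\[
v_l-v_k\ge16^{-i}V\bigl\lfloor16^i(v_m-v_k)/V\bigr\rfloor.
\]
Then $k=m_0\le m_1\le\cdots$, and $m_i=m$ for large $i$. Also $v_{m_i}-v_{m_{i-1}}\le16^{1-i}V$. As $m$ varies, the pair $(m_{i-1},m_i)$ takes at most $16^i$ values. If $\Phi'_m>\Phi'_k+\delta$, then $\Phi'_{m_i}>\Phi'_{m_{i-1}}+2^{-i}\delta$ for some $i\ge1$. By \eqref{Eq:onestep}, the probability in the lemma is at most
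\[
\sum_{i\ge1}16^i\bigl(1+2^{i+1}\Lambda/\delta\bigr)\exp\Bigl(-\frac{4^i\delta^2}{32V}\Bigr)\le C_\delta\exp\Bigl(-\frac{\delta^2}{8V}\Bigr).\qedhere
\]
\end{proof}

When $v_n\to\infty$, we shall apply Lemma \ref{Lem:max} on all scales. A \emph{block} is a pair of integers $I=(j,i)$ with $j\ge0$ and $i\ge2^j$. Its \emph{level} is $j(I):=j$, and its endpoints are
\[
b_I:=\min\{n:v_n\ge(i-1)2^{-j}\},\qquad e_I:=\min\{n:v_n\ge i2^{-j}\}.
\]
The criterion enters through the following statement about the spine.

\begin{lem}\label{Lem:spine}
Assume \eqref{Eq:test} and $v_n\to\infty$. For $c>0$, an integer $K\ge1$, and $0<\eps\le\pi(A)/2$,
\begin{equation}\label{Eq:spinesum}
\sum_I\exp(-c2^{j(I)})\,\bone\bigl\{t_{e_I}-t_{b_I}\le KT_\eps(Y_{b_I})\bigr\}<\infty\quad\text{a.s.}
\end{equation}
\end{lem}

\begin{proof}
Call $\exp(-c2^{j(I)})$ the weight of $I$. For each $n$, the blocks with $b_I\le n$ have finite total weight. So, given $(B_n)$, the convergence in \eqref{Eq:spinesum} is a tail event of $X$, and we may take $X$ stationary.

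Write $H=H_\eps$. Put $h_0:=0$ and, for $k\ge1$, let $h_k\ge1$ be the least integer with $\bP_A(H>h_k)\le2^{-k}$. The quantile representation of $H$ shows that
\begin{equation}\label{Eq:quantile}
\sum_{k\ge1}2^{-k}f(h_k)\le2\,\bE_Af(H)\quad\text{for non-decreasing }f\ge0.
\end{equation}
Say that a time $r$ is in \emph{phase} $k$ if the maximum of $T_\eps(X_{r'})$, over the times $r'\le r$ of the same excursion, lies in $(h_{k-1},h_k]$. Almost surely, every time after the first visit to $A$ has a phase.

Within one excursion, the times in phase $k$ form an interval. Under $\bP_A$, this interval is non-empty with probability at most $2^{1-k}$. By \eqref{Eq:return}, applied every $h_k$ steps, its expected length is at most $C2^{-k}h_k$. Now sum over the possible starting times of the excursion that contains a given time $r$. We find that $r$ is in phase $k$ with probability at most $C2^{-k}h_k$, and is the first point of such an interval with probability at most $2^{1-k}$.

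For $l\ge0$, let $O_{k,l}$ be the event that $N_n$ is in phase $k$ for some $n$ with $t_n\in[lh_k,(l+1)h_k)$. The expected increase of $N_n$ over these $n$ is at most $h_k$, so
\[
\bP(O_{k,l})\le C2^{-k}h_k.
\]
Let $M_{k,l}<\infty$ be the total weight of the blocks with $t_{b_I}\in[lh_k,(l+1)h_k)$ and $t_{e_I}-t_{b_I}\le Kh_k$. Up to a finite initial contribution, the series \eqref{Eq:spinesum} is at most $\sum_{k,l}M_{k,l}\bone_{O_{k,l}}$.

Suppose $l\ge2$. For the blocks counted in $M_{k,l}$, the intervals $[(i-1)2^{-j},i2^{-j}]$ all lie in one interval of length $V:=V((l-1)h_k,(K+2)h_k)$. Hence
\[
M_{k,l}\le\sum_{j:\,2^{-j}\le V}2^jV\exp(-c2^j),\qquad\text{and so}\qquad\min(1,M_{k,l})\le C\exp\Bigl(-\frac c{2V}\Bigr).
\]
By Lemma \ref{Lem:F}, with $c':=c/(2K+6)$,
\[
\sum_{k,l}\min(1,M_{k,l})\,\bP(O_{k,l})\le C\sum_k2^{-k}\bigl(h_k+F_{c'}(h_k)\bigr).
\]
This is finite by \eqref{Eq:quantile}, Lemma \ref{Lem:H}(b), and \eqref{Eq:test} for $\min(\eps,c')$. Therefore $\sum\min(1,M_{k,l})\bone_{O_{k,l}}$ converges a.s., and then so does $\sum M_{k,l}\bone_{O_{k,l}}$.
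\end{proof}

\begin{lem}\label{Lem:Phi}
If \eqref{Eq:test} holds, then $\limsup_m\Phi_m\le0$ a.s.
\end{lem}

\begin{proof}
Fix $0<\delta\le1$. Suppose first that $v_\infty:=\lim v_n<\infty$. Apply Lemma \ref{Lem:max} with $k$ large and $V=2(v_\infty-v_k)$. Let $e\to\infty$, so that $\nu_k(G_{k,e})\downarrow0$, and then let $k\to\infty$. This gives $\limsup\Phi_m\le\delta$ a.s.

Now suppose $v_n\to\infty$. For a block $I=(j,i)$ with $j\ge1$, let $I^-:=(j-1,\lfloor i/2\rfloor)$ and $c_I:=b_{I^-}$, and note that $e_{I^-}\le e_I$. For $j=0$, let $c_I:=b_I$. In both cases $c_I\le b_I$ and $v_{c_I}\ge(i-3)2^{-j}$. Define
\[
a_I:=\exp(-2^j\delta^2/32),\qquad\sigma_I:=\min\{k\in[c_I,b_I]:\nu_k(G_{k,e_I})\ge\delta\},
\]
with $\min\emptyset=\infty$. Put $\Gamma_n:=\sum_Ia_I\bone\{\sigma_I\le n\}$ and $\Gamma_\infty:=\lim\Gamma_n$.

\emph{Step 1: $\Gamma_\infty<\infty$ a.s.} Let $\eps:=\min(\delta/8,\pi(A)/2)$, and choose $r_0$ with $\pi(g_{r_0})\le\delta/8$. By \eqref{Eq:g1}, $g_{r_0+n}\le R^ng_{r_0}\le\delta/8+d_n$. So $g_r(x)\le\delta/4$ for $r\ge r_0+T_\eps(x)$. Take an integer $K\ge\max(2r_0+2,16/\delta)$. Chebyshev's inequality for $N_{b_I,e_I}$ shows that $G_{b_I,e_I}\le\delta/2$ outside the set
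\[
D_I:=\{x:t_{e_I}-t_{b_I}\le KT_\eps(x)\}.
\]
By \eqref{Eq:spine} and the submartingale property, on $\{\sigma_I<\infty\}$ we have
\begin{equation}\label{Eq:transfer}
\bP(Y_{b_I}\in D_I\mid\FF_{\sigma_I})\ge\bE[\nu_{b_I}(G_{b_I,e_I})\mid\FF_{\sigma_I}]-\delta/2\ge\delta/2.
\end{equation}
By Lemma \ref{Lem:spine}, $\Gamma':=\sum_Ia_I\bone\{Y_{b_I}\in D_I\}$ is a.s.\ finite.

An integer belongs to $[c_I,b_I]$ for at most $2^j+3$ blocks of level $j$. So $\Gamma_0$ and the increments of $\Gamma_n$ are bounded by a constant $C$. Let $\zeta$ be the first $n$ with $\Gamma_n\ge M$. The event $\{\sigma_I<\infty,\ \sigma_I\le\zeta\}$ belongs to $\FF_{\sigma_I}$, and \eqref{Eq:transfer} gives
\begin{align*}
\frac\delta2M\,\bP(\Gamma_\infty=\infty)&\le\bE\sum_Ia_I\bone\{\sigma_I<\infty,\ \sigma_I\le\zeta,\ Y_{b_I}\in D_I\}\\
&\le\bE\min(\Gamma',M+C).
\end{align*}
Divide by $M$ and let $M\to\infty$.

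\emph{Step 2.} For $I=(j,i)$, let $E_I$ be the event that $\sigma_I<\infty$ and that some $m\ge e_I$ satisfies
\[
v_m-v_{\sigma_I}<4\cdot2^{-j},\qquad\Phi_m>\nu_{\sigma_I}(G_{\sigma_I,e_I})+\delta.
\]
By Lemma \ref{Lem:max}, for every $M$,
\[
\sum_I\bP(E_I,\ \Gamma_{\sigma_I}\le M)\le C_\delta\,\bE\sum_Ia_I\bone\{\sigma_I<\infty,\ \Gamma_{\sigma_I}\le M\}\le C_\delta M.
\]
Together with Step 1, this shows that a.s.\ only finitely many $E_I$ occur. Step 1 also shows that $\sigma_I<\infty$ for only finitely many blocks of level $0$.

\emph{Step 3.} For large $m$, consider the blocks $I_j:=(j,\lfloor2^jv_m\rfloor)$, $j\ge0$. They satisfy $I_j^-=I_{j-1}$ and $e_{I_j}\le m$. By Step 2, if $m$ is large enough, then no $E_{I_j}$ occurs and $\sigma_{I_0}=\infty$.

For large $j$ we have $b_{I_j}=e_{I_j}=m$. So if all the $\sigma_{I_j}$ are infinite, then $\Phi_m\le\nu_m(G_{m,m})<\delta$. Otherwise, let $j\ge1$ be minimal with $\sigma_{I_j}<\infty$, and write $I=I_j$. Since $\sigma_{I^-}=\infty$,
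\[
\nu_{c_I}(G_{c_I,e_I})\le\nu_{c_I}(G_{c_I,e_{I^-}})<\delta.
\]
Hence $\sigma_I>c_I$, and $\nu_{\sigma_I}(G_{\sigma_I,e_I})\le\delta+2\gamma_{\sigma_I}$. Moreover $v_m-v_{\sigma_I}<4\cdot2^{-j}$. As $E_I$ does not occur, $\Phi_m\le2\delta+2\gamma_{\sigma_I}$. Here $\sigma_I\to\infty$ as $m\to\infty$, so $\limsup\Phi_m\le2\delta$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}(i)]
Let $L$ be an integer. If $t_n-t_m\in[L,L+1]$, then $G_{m,n}\ge g_{2L+2}/2$ by Markov's inequality. Also, $\Lambda_{m,n}\to0$ as $L\to\infty$, uniformly over such pairs. Given $0<\delta\le1$, Lemma \ref{Lem:Phi} therefore provides a deterministic $r$ with
\[
\limsup_m\nu_m(g_r)\le\delta\quad\text{a.s.}
\]
Let $0\le f\le1$ and $P_{m,n}:=P_{m+1}\cdots P_n=\bE R^{N_{m,n}}$. By \eqref{Eq:g2}, there is $L'$ such that $|P_{m,n}f-\pi(f)|\le g_r+\delta$ whenever $t_n-t_m\ge L'$.

Put $n_l:=\min\{n:t_n\ge l\delta\}$, and fix an integer $K$ with $K\delta\ge L'+1$. For $m=n_l$ and $n=n_{l+K}$, we have $t_n-t_m\ge L'$ and $v_n-v_m\le V(l\delta,2K\delta)$. The process $\nu_k(P_{k,n}f)$, $m\le k\le n$, is a martingale, so
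\[
\bP\bigl(|\nu_n(f)-\nu_m(P_{m,n}f)|>\delta\bigr)\le2\exp\bigl(-2\delta^2/V(l\delta,2K\delta)\bigr).
\]
Since $H_\eps\ge1$, \eqref{Eq:test} implies $F_c(\delta)<\infty$ for all $c>0$. Thus these probabilities are summable in $l$, by Lemma \ref{Lem:F}. It follows that $\limsup_l|\nu_{n_l}(f)-\pi(f)|\le3\delta$ a.s.

Finally, $|\nu_n(f)-\nu_{n_l}(f)|\le t_n-t_{n_l}<\delta$ for $l=\lfloor t_n/\delta\rfloor$. As $\delta$ is arbitrary, $\nu_n(f)\to\pi(f)$ a.s. Applying this to $Rf$ gives $\mu_n(f)\to\pi(f)$ a.s.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}(ii)}
We first bound from below the probability that a slowly mixing color on the spine founds a large family.

\begin{lem}\label{Lem:sweep}
Let $0<a\le1/2$, $\beta:=a/500$ and $\eta>0$. Suppose that integers $k\ge0$, $p\ge2$, $r\ge1$ and a number $\ell>0$ satisfy
\begin{equation}\label{Eq:sweep}
\sup_{n>k}\gamma_n^2\le\frac a{2p^2},\qquad V(t_k,\ell)\ge\frac ap,\qquad p^3e^\ell\le2^{r-1}.
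\end{equation}
Then there is $m>k$ such that, on the event $\{\psi_{2r}(Y_k)\ge\eta\}$,
\[
\bP\bigl(Y_k,\dots,Y_m\notin A,\ \nu_m(\psi_r)\ge\eta^2\beta^2/4\bigm|\tF_k\bigr)\ge\eta^2\beta^p/4.
\]
\end{lem}

\begin{proof}
Starting at $k+1$, form consecutive intervals of integers $J_2,\dots,J_p$ with
\[
\frac a{2p^2}\le\sum_{l\in J_i}\gamma_l^2\le\frac a{p^2}.
\]
This is possible by the first condition in \eqref{Eq:sweep}. Let $m$ be the last point of $J_p$. By the second condition, $t_m-t_k\le\ell$.

Consider the sample of Section \ref{SubSec:sample}. Let $E$ be the event that each $J_i$ contains exactly one level at which groups merge, and that exactly two groups merge there. If $i$ groups enter $J_i$ from above, the requirement for $J_i$ has probability at least
\[
\sum_{l\in J_i}\binom i2\gamma_l^2(1-\gamma_l)^{i-2}\Bigl(1-\binom i2\sum_{l'\in J_i}\gamma_{l'}^2\Bigr)\ge\frac14\binom i2\frac a{2p^2}\ge\frac{ai^2}{32p^2}.
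\]
Since $p!\ge(p/e)^p$, we obtain $\bP(E)\ge(a/(32e^2))^p\ge2\beta^p$.

Condition on $E$ and on the levels of the mergers. When there are $i$ groups, the group of a given member of the sample is hit at a merger with probability $2/i$. At any other level $l$, it is hit with probability $\gamma_l/(1+(i-1)\gamma_l)\le\gamma_l$. These hits are independent, so their number $\kappa$ satisfies
\[
\bE[2^\kappa\mid E]\le e^\ell\prod_{i=2}^p(1+2/i)\le p^2e^\ell.
\]
By the third condition in \eqref{Eq:sweep}, with conditional probability at least $1/2$, all $p$ members have at most $r$ hits.

Let $D$ be the set of vertices $u\le m$ that have $k$-ancestor $s_k$ and lie at most $r$ generations below $s_k$. Put $M:=\omega_m(D)$. On $E$, the whole sample has $k$-ancestor $s_k$. We have thus shown that
\[
\bE\bigl[M^{p-1}\bone\{s_m\in D\}\bigm|\tF_k\bigr]\ge\beta^p.
\]
As $M\le1$ and $(\beta^2/2)^{p-1}\le\beta^p/2$, it follows that
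\begin{equation}\label{Eq:family}
\bP\bigl(M\ge\beta^2/2,\ s_m\in D\bigm|\tF_k\bigr)\ge\beta^p/2.
\end{equation}

Now condition also on the uncolored tree and the spine up to time $m$, assuming that the event in \eqref{Eq:family} occurs. Let $x:=Y_k$, and put
\[
\Xi:=\bone\{Y_k,\dots,Y_m\notin A\}\sum_{u\in D}\omega_m(u)\psi_r(Z_u)\in[0,M].
\]
Suppose that the last common ancestor of $u\in D$ and $s_m$ lies $b$ generations below $s_k$. The two branches below it are independent given its color. Since $R^i\psi_r\ge\psi_{r+i}$, the conditional mean of $\bone\{Y_k,\dots,Y_m\notin A\}\psi_r(Z_u)$ is at least
\[
\bE_x\bigl[\bone\{X_0,\dots,X_b\notin A\}\,\psi_{2r-b}(X_b)^2\bigr]\ge\psi_{2r}(x)^2\ge\eta^2.
\]
So $\Xi$ has conditional mean at least $\eta^2M$, and $\Xi\ge\eta^2M/2$ with conditional probability at least $\eta^2/2$. Combining this with \eqref{Eq:family} completes the proof.
\end{proof}

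\begin{proof}[Proof of Theorem \ref{Thm:main}(ii)]
Suppose $\bE_AF_\eps(H_\eps)=\infty$, and put $c:=\eps/8$. By Lemma \ref{Lem:F}, $\bE_AF_c(H_\eps/8)=\infty$. Choose $0<a\le1/2$ with $2a\log(500/a)\le c/2$. Set
\[
\beta:=a/500,\qquad\eta:=\eps/2,\qquad\delta:=\eta^2\beta^2/4,
\]
and fix $L$ with $\pi(\psi_L)<\delta$. We shall show that a.s.
\begin{equation}\label{Eq:io}
\nu_m(\psi_{L+1})\ge\delta\quad\text{for infinitely many }m.
\end{equation}
Both $\psi_L$ and $R\psi_L$ dominate $\psi_{L+1}$, so this proves the theorem with $f=\psi_L$.

Let $V_k(h):=\gamma_k^2+V(t_k,h/8)$. This dominates $V(t,h/8)$ for $t\in[t_{k-1},t_k]$. For a large $k_0$, to be chosen below, define
\[
u_k(h):=e^{-c/V_k(h)}\,\bone\bigl\{k\ge k_0,\ e^{-c/V_k(h)}\ge k^{-2}\bigr\}.
\]
The indicator removes only a bounded amount from the sum over $k$, so
\begin{equation}\label{Eq:usum}
\sum_k\gamma_k\,\bE_Au_k(H_\eps)=\infty.
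\end{equation}

Suppose that $h=T_\eps(x)$ and $u_k(h)>0$. We check that Lemma \ref{Lem:sweep} applies with
\[
p:=\max\bigl(2,\lceil2a/V_k(h)\rceil\bigr),\qquad\ell:=h/8,\qquad r:=\lfloor h/4\rfloor.
\]
We have
\[
\frac c{2\log k}\le V_k(h)\le(1+h/8)\sup_{n\ge k}\gamma_n.
\]
By \eqref{Eq:loglog}, as $k\to\infty$, uniformly in such $h$,
\[
p=O(\log k),\qquad p\sup_{n\ge k}\gamma_n\to0,\qquad\frac{\gamma_k^2}{V_k(h)}\to0,\qquad\frac h{\log\log k}\to\infty.
\]
Note that $1/8<(\log2)/4$. So for large $k_0$, all three conditions in \eqref{Eq:sweep} hold and $r\ge L+1$. Also $\psi_{2r}(x)\ge\eta$, by Lemma \ref{Lem:H}(a). Since $p\le2+2a/V_k(h)$, the choice of $a$ gives $\beta^p\ge\beta^2\sqrt{u_k(h)}$. Therefore, for every $k$,
\begin{equation}\label{Eq:chance}
\bP\bigl(\exists\,m>k:\ Y_k,\dots,Y_m\notin A,\ \nu_m(\psi_{L+1})\ge\delta\bigm|\tF_k\bigr)\ge\delta\sqrt{u_k(T_\eps(Y_k))}.
\end{equation}

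Let $\rho_1<\rho_2<\cdots$ be the steps $k$ with $B_k=1$ and $Y_k\in A$, and put
\[
\Theta_l:=\max_{\rho_l<k\le\rho_{l+1}}u_k(T_\eps(Y_k)).
\]
By \eqref{Eq:usum}, $\sum_kB_k\,\bE_Au_k(H_\eps)=\infty$ a.s. Apply Lemma \ref{Lem:div}, conditionally on $(B_k)$, to the subsequence of those $u_k$ with $B_k=1$. This gives $\sum_l\Theta_l=\infty$ a.s.

Let $E_l$ be the event that $\nu_m(\psi_{L+1})\ge\delta$ for some $m\in(\rho_l,\rho_{l+1}]$. For $0<y<1$, use \eqref{Eq:chance} at the first $k\in(\rho_l,\rho_{l+1}]$ with $u_k(T_\eps(Y_k))>y$. We get
\[
\bP(E_l\mid\tF_{\rho_l})\ge\delta\sqrt y\ \bP(\Theta_l>y\mid\tF_{\rho_l}).
\]
Dividing by $\sqrt y$ and integrating yields $\bP(E_l\mid\tF_{\rho_l})\ge(\delta/2)\bE[\Theta_l\mid\tF_{\rho_l}]$.

By L\'evy's extension of the Borel--Cantelli lemma, a series of adapted $[0,1]$-valued variables a.s.\ diverges exactly when the series of their conditional means does. Apply this first to $\Theta_l$ and then to $\bone_{E_l}$. It follows that infinitely many $E_l$ occur a.s., which is \eqref{Eq:io}.
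\end{proof}

\subsection{Proof of Corollary \ref{Cor:classes} and Theorem \ref{Thm:power}}
Recall that $v'(t)=\gamma_n$ on $(t_{n-1},t_n)$.

\begin{proof}[Proof of Corollary \ref{Cor:classes}]
By Lemma \ref{Lem:H}(b), $H_\eps$ inherits the polynomial and exponential moments of $\tau$. It remains to bound $F_\eps$.

If $v_\infty<\infty$, then $F_\eps(r)\le\eps^{-1}\int_0^\infty V(t,r)\,dt\le v_\infty r/\eps$. This gives the first part of (a); the second part is (b) with $p=1$.

In case (b), $t_n=O(n^{p/(p+1)})$, and so $v'(t)\le Ct^{-1/p}$. Hence
\[
F_\eps(r)\le\int_0^\infty\exp\bigl(-\eps t^{1/p}/(Cr)\bigr)\,dt=O(r^p).
\]
In case (c), $v'(t)=o(1/\log^2t)$, since $t_n\le n$. For every $\theta>0$, the substitution $t=e^y$ gives
\[
F_\eps(r)\le C_\theta+\int_{\mathbb R}e^{y-y^2/(\theta r)}\,dy=O\bigl(\sqrt r\,e^{\theta r/4}\bigr).
\]
In case (d), $H_\eps$ is bounded, and $v'(t)=o(1/\log t)$ makes $F_\eps(r)$ finite for every $r$. Thus \eqref{Eq:test} holds in all cases.

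For the converse, let $\xi$ be an unbounded random variable with values in $\{0,1,\dots\}$, with finite mean and $\bP(\xi=0)>0$. Let $R(0,\cdot)$ be the law of $\xi$, and $R(x,x-1)=1$ for $x\ge1$. This matrix is irreducible and ergodic. With $A=\{0\}$ we have $\tau=\xi+1$, and $H_\eps\ge\xi$ when $\eps<\pi(0)$. So it suffices to choose $\xi$, with the required moment, such that $\bE F_\eps(\xi)=\infty$ for some $\eps$. Since the step sizes are non-increasing,
\begin{equation}\label{Eq:Flower}
F_\eps(r)\ge(t_n-r)e^{-\eps/(r\gamma_n)}\ge(n\gamma_n-r)e^{-\eps/(r\gamma_n)}.
\end{equation}
If $n\gamma_n^{p+1}$ is unbounded, take $r=\lceil1/\gamma_n\rceil$ in \eqref{Eq:Flower}. This shows that $\limsup_rF_1(r)/r^p=\infty$, so there is $\xi$ with $\bE\xi^p<\infty$ and $\bE F_1(\xi)=\infty$.

If $\gamma_n\log^2n\ge c>0$ along a subsequence, take $r=\lceil\log n\rceil$ and $\eps=c/4$. Then $F_\eps(r)\ge e^{r/2}$ for infinitely many $r$, and we let $\bP(\xi=r)$ be proportional to $e^{-r/2}$.
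\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:power}]
For $\alpha\ge1/2$, use Corollary \ref{Cor:classes}(a) and Kac's formula. Let $\alpha<1/2$ and $p:=(1-\alpha)/\alpha>1$. Sufficiency is Corollary \ref{Cor:classes}(b).

For necessity, note that $v'(t)\asymp t^{-1/p}$ for $t\ge1$. So $V(t,r)$ is bounded below by a positive constant for $1\le r\le t\le r^p$, and $\liminf_rF_\eps(r)/r^p>0$. If the urn converges strongly, Theorem \ref{Thm:main}(ii) gives $\bE_AH_\eps^p<\infty$ for every $\eps$. Lemma \ref{Lem:H}(c) then gives $\bE_A\tau^p<\infty$.
\end{proof}

\section{Urns associated with reflected random walks}\label{Sec:Appl}

Urns whose associated chain is a random walk were the first examples of the theory \cite{BT17}. We consider their positive recurrent counterpart, with stretched exponential weights of the kind used in \cite{MU}. Let $S=[0,\infty)$, let $\xi$ be an integrable real random variable with $\bE\xi<0$, and let $R(x,\cdot)$ be the law of $(x+\xi)^+$. The associated chain is the waiting time sequence of a single server queue. It reaches $0$ from every point, and $0$ is an aperiodic positive recurrent atom. So $R$ is ergodic.

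\begin{theorem}
Consider this urn with weights $w_n=\exp(n^\kappa)$, where $0<\kappa<1$. If $\kappa\le1/2$, then it converges strongly. If $\kappa>1/2$, then it converges strongly if and only if
\[
\bE(\xi^+)^{\kappa/(1-\kappa)}<\infty.
\]
\end{theorem}

\begin{proof}
We have $\gamma_n\sim\kappa n^{\kappa-1}$, so Theorem \ref{Thm:power} applies with $\alpha=1-\kappa$ and $A=\{0\}$. Here $\tau$ is the first positive time at which the random walk with increments distributed as $\xi$ is non-positive. Let $p:=\kappa/(1-\kappa)>1$. If $\bE(\xi^+)^p<\infty$, then $\bE_A\tau^p<\infty$ by Gut's theorem on first passage times \cite{Gut}. Conversely, Wald's identity gives $\bE_A[\tau\mid X_1]\ge X_1/|\bE\xi|$. By Jensen's inequality, $\bE_A\tau^p\ge\bE(\xi^+)^p/|\bE\xi|^p$.
\end{proof}

For example, suppose that $\bP(\xi>x)\asymp x^{-\theta}$ with $\theta>1$. Then the urn converges strongly when $\kappa<\theta/(1+\theta)$, and almost surely fails to converge to $\pi$ when $\kappa\ge\theta/(1+\theta)$.

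\end{document}
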